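\documentclass[12pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ddual}{\mathbb{D}}
\newcommand{\Eul}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bigwedge}{{\textstyle\bigwedge}}
\newcommand{\inter}[1]{(\NN #1)^\circ}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\re}{Re}

\begin{document}
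\title{Slicing and dualizing normal GKZ systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a face of an integer matrix $A$ with normal semigroup ring. We give short algebraic proofs of Steiner's duality theorem for $A$-hypergeometric systems and of his vanishing criteria for their projection and restriction to the coordinate subspace of $F$. Both the projection and the restriction are computed by slicing a translated cone of lattice points with the span of $F$.

Steiner also stated formulas for these two complexes in terms of an $F$-hypergeometric system. We show that those formulas are false in general, and we determine exactly when they hold. They hold for all faces and parameters if and only if the cone of $A$ is simplicial.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a $d\times n$ integer matrix whose columns $\vec{a}_1,\ldots,\vec{a}_n$ generate $\ZZ^d$ and span a pointed cone. Write $D_A$ for the Weyl algebra in $x_1,\ldots,x_n$, put $R_A\coloneqq\CC[\partial_1,\ldots,\partial_n]$, and let $S_A\coloneqq\CC[\NN A]=R_A/I_A$ be the semigroup ring. A linear form $h$ on $\CC^d$ gives an \emph{Euler operator} $E_h\coloneqq\sum_j h(\vec{a}_j)x_j\partial_j$. The \emph{GKZ system} \cite{GGZ87,GZK89} with parameter $\beta\in\CC^d$ is
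\[
	M_A(\beta)\coloneqq D_A\Big/\Bigl(D_AI_A+\sum_h D_A\bigl(E_h-h(\beta)\bigr)\Bigr).
\]
\emph{We assume throughout that $S_A$ is normal.} The two main theorems of Steiner's article \cite{Ste19b} concern this case. We reprove one of them in full, and we correct and prove the other.

\subsection{Projection and restriction}
Restrictions of GKZ systems to coordinate subspaces were studied for monomial curves in \cite{CJT03}, and for large subspaces under genericity conditions in \cite{FFW11}. Steiner considered the subspace $\CC^F$ of a face $F$. His theorem \cite[Th.~5.8]{Ste19b} gives criteria for the restriction and the projection of $M_A(\beta)$ to vanish. It also asserts that when they do not vanish, there is a $\lambda\in\CC F\cap(\beta+\ZZ^d)$ for which, respectively,
\begin{align}
	i_F^+M_A(\beta)&\cong M_F(\lambda)\otimes\Bigwedge\CC^{d_{A/F}}[-n_{A/F}],\label{eq:res}\\
	\pi_{F+}M_A(\beta)&\cong M_F(\lambda)\otimes\Bigwedge\CC^{d_{A/F}}[n_{A/F}-d_{A/F}]\label{eq:proj}
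\end{align}
(see \S\ref{sec:notation} for the notation).

That theorem cannot be proved as stated, because \emph{such a $\lambda$ need not exist}. Both formulas fail for the cone over a square (Example~\ref{ex:square}). Theorem~\ref{th:main} is the corrected statement. It computes both complexes for all $F$ and $\beta$, proves the vanishing criteria, and gives a necessary and sufficient condition on $\lambda$ for each of \eqref{eq:res} and \eqref{eq:proj}. It therefore proves Steiner's formulas in every case in which they are true. We also fix two small slips: the criterion for the restriction is printed in \cite[Th.~5.8(2)]{Ste19b} with $\ZZ_{<0}$ in place of $\NN$, and the statement that one of the two complexes vanishes \cite[Cor.~5.9]{Ste19b} requires $F\neq A$.

\subsection{Duality}
Takayama's conjecture predicts that the holonomic dual of a GKZ system is a GKZ system, up to the substitution $x\mapsto-x$. Walther \cite{Wal07} disproved it for general $A$. Using the canonical module of $S_A$, he proved it for normal $A$ outside a set of parameters of codimension at least three. Steiner \cite[Th.~6.3]{Ste19b} proved it for all parameters when $A$ is normal and homogeneous. Theorem~\ref{th:dual} contains his result. It also covers inhomogeneous $A$, a case which is implicit in \cite[Prop.~6.2]{Ste19b}.

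\subsection{Method and sources}
The proofs in \cite{Ste19b} pass to the Fourier--Laplace transform and rest on the theorem of \cite{Ste19a} that normal GKZ systems are mixed Gauss--Manin. They also use fiber and cofiber supports, twisted quasi-equivariance, and Brylinski's results on monodromic modules. We need none of these. In particular, we neither use nor reprove the intermediate result \cite[Th.~5.4]{Ste19b} on mixed Gauss--Manin systems.

Instead we attach an Euler--Koszul complex to each finitely generated $\NN A$-stable subset of a coset of $\ZZ^d$. Restriction intersects the set with $\CC F$. Duality replaces $\NN A-\beta$ by $\inter{A}+\beta$, where $\inter{A}$ is the set of interior lattice points of the cone. Finally, within one coset, the complex depends only on which of the spaces $\CC F$ the set meets. The background results that we quote are listed in Fact~\ref{fact}.

Each step has an antecedent. Lemma~\ref{lem:compare} extends, for normal $A$, one direction of Saito's classification of GKZ systems \cite[Th.~2.1]{Sai01}. Its proof combines the last step of Saito's proof with the vanishing argument of \cite[Lem.~4.9]{MMW05}. Lemmas~\ref{lem:nonzero} and~\ref{lem:dual} are special cases of \cite[Prop.~5.3 and Th.~6.3]{MMW05}; for the latter, see also \cite{Wal07,Rei14,RSW24}. Lemma~\ref{lem:slice} carries the computation of the restriction to the origin in \cite[\S2.3]{RW19} over to all faces. Lemma~\ref{lem:contract} is an instance of the contraction principle of \cite[Lem.~3.3]{RW19} and \cite[Lem.~4.4]{Ste19b}, which we obtain from the familiar comparison of polynomial and formal solutions. All of these lemmas are proved below.

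\section{Notation and conventions}\label{sec:notation}
We fix notation for faces in \S\ref{subsec:toric} and for $D$-modules in \S\ref{subsec:D}. The Euler--Koszul complex is recalled in \S\ref{subsec:EK}.

\subsection{Toric conventions}\label{subsec:toric}
A \emph{face} $F\preceq A$ consists of all columns on a face of $\RR_{\geq0}A$. Put $d_{A/F}\coloneqq d-\operatorname{rank}F$, let $n_{A/F}$ be the number of columns outside $F$, and let $\eps_F$ be the sum of the columns of $F$. The letter $G$ always denotes a facet, and $h_G$ is the primitive integral linear form which vanishes on $G$ and is nonnegative on $A$. Thus $h_G(\eps_F)$ is zero if $G\succeq F$ and positive otherwise. By normality,
\[
	\NN A=\{m\in\ZZ^d\mid h_G(m)\geq0\text{ for all }G\}.
\]
Let $\inter{A}$ be the subset on which all these inequalities are strict.

If $m\in\ZZ^d\cap\CC F$, then $m+k\eps_F\in\NN A\cap\CC F=\NN F$ for $k\gg0$. Hence
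\begin{equation}\label{eq:saturated}
	\ZZ^d\cap\CC F=\ZZ F.
\end{equation}
The ring $S_F$ is again normal. So everything we say about $A$ applies to $F$, with $\ZZ F\subseteq\CC F$ in place of $\ZZ^d\subseteq\CC^d$.

\subsection{\texorpdfstring{$D$}{D}-module functors}\label{subsec:D}
We work with global sections and follow the conventions of \cite{Ste19b}; see \cite{HTT08} for background. Given a face $F$, write $x'$ and $\partial'$ for the variables and derivatives of the columns outside $F$. Restriction to $\CC^F\coloneqq\{x'=0\}$, projection to $\CC^F$, and duality are given by
\begin{align*}
	i_F^+M&=(D_A/x'D_A)\otimes^{\mathrm L}_{D_A}M\,[-n_{A/F}],\\
	\pi_{F+}M&=(D_A/\partial'D_A)\otimes^{\mathrm L}_{D_A}M,\\
	\Ddual M&=\RHom_{D_A}(M,D_A)[n].
\end{align*}
Here right modules are made into left modules by the transposition $x_j\mapsto x_j$, $\partial_j\mapsto-\partial_j$. On bounded complexes with finitely generated cohomology, $\Ddual$ is an involution. We write $M^-$ for the pullback of $M$ under $x\mapsto-x$; this operation commutes with the three functors. The complex $\Bigwedge\CC^k$ has zero differential and occupies cohomological degrees $-k,\ldots,0$, so its dual is $\Bigwedge\CC^k[-k]$.

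\subsection{Euler--Koszul complexes}\label{subsec:EK}
We absorb the parameter into the grading. Our $R_A$-modules are therefore graded by $\CC^d$, with $\deg\partial_j=\vec{a}_j$, and $t^uN$ denotes $N$ with all degrees raised by $u\in\CC^d$. Since $\partial_jE_h=(E_h+h(\vec{a}_j))\partial_j$, the rule
\[
	\Eul_h(P\otimes y)\coloneqq P\bigl(E_h+h(\deg y)\bigr)\otimes y\qquad(y\in N\text{ homogeneous})
\]
defines commuting $D_A$-linear endomorphisms of $D_A\otimes_{R_A}N$. The \emph{Euler--Koszul complex} $K_A(N)$ of \cite{MMW05} is the Koszul complex, in degrees $-d,\ldots,0$, of the $\Eul_h$ with $h$ running through a basis of $(\CC^d)^*$. Up to isomorphism it is independent of the basis, so it is acyclic as soon as one $\Eul_h$ is invertible. The functor $K_A$ is exact because $D_A$ is free over $R_A$. We extend it to complexes by taking total complexes.

\begin{fact}\label{fact}
The following results are standard.
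\begin{enumerate}
	\item\label{fact.filt} A finitely generated graded $S_A$-module has a finite resolution by graded free $R_A$-modules of finite rank. It also has a finite graded filtration with factors of the form $t^uS_F$, $F\preceq A$, where $\partial_j$ acts on $S_F$ as zero for $\vec{a}_j\notin F$ \cite[\S4]{MMW05}.
	\item\label{fact.canonical} \textup{(Hochster; Danilov, Stanley; see \cite[Th.~6.3.5]{BH98})} The ring $S_A$ is Cohen--Macaulay, and its graded canonical module is the ideal spanned by $\inter{A}$. That is,
	\[
		\RHom_{R_A}(S_A,t^{\eps_A}R_A)\cong\CC[\inter{A}]\,[d-n].
	\]
	\item\label{fact.resolution} Since $S_A$ is Cohen--Macaulay, $K_A(t^{-\beta}S_A)$ is a resolution of $M_A(\beta)$ for every $\beta$ \cite[Th.~6.6]{MMW05}.
\end{enumerate}
\end{fact}

Zero columns are allowed here: such a column only contributes a tensor factor $\CC[\partial_j]/(\partial_j-1)$ to each $S_A$-module.

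\section{Face supports}\label{sec:supports}
In \S\ref{subsec:compare} we compare the Euler--Koszul complexes of different sets of exponents. In \S\ref{subsec:two-sets} we study the two sets which give $M_A(\beta)$ and its dual.

\subsection{Comparing Euler--Koszul complexes}\label{subsec:compare}

\begin{definition}
An \emph{$A$-set} is a finite union $\Sigma\subseteq\CC^d$ of translates of $\NN A$, all lying in one coset of $\ZZ^d$. Let $\CC[\Sigma]$ be the graded $S_A$-module with basis $\{t^u\}_{u\in\Sigma}$, where $\deg t^u=u$ and $\partial_jt^u=t^{u+\vec{a}_j}$. Put $K_A(\Sigma)\coloneqq K_A(\CC[\Sigma])$. The \emph{face support} of $\Sigma$ is
\[
	\Phi(\Sigma)\coloneqq\{F\preceq A\mid\Sigma\cap\CC F\neq\emptyset\}.
\]
\end{definition}

\begin{lemma}\label{lem:compare}
If two $A$-sets $\Sigma$ and $\Sigma'$ lie in the same coset of $\ZZ^d$ and have the same face support, then $K_A(\Sigma)\cong K_A(\Sigma')$ in the derived category.
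\end{lemma}
\begin{proof}
By comparing each set with the union, we may assume that $\Sigma\subseteq\Sigma'$. Filter $\CC[\Sigma']/\CC[\Sigma]$ as in Fact~\ref{fact}\eqref{fact.filt}. It suffices to show that $K_A(t^uS_F)$ is acyclic for each factor $t^uS_F$. Note that $u+\NN F\subseteq\Sigma'\setminus\Sigma$.

Suppose that $u\in\CC F$. Then $F\in\Phi(\Sigma')=\Phi(\Sigma)$, so there is a $v\in\Sigma\cap\CC F$. By \eqref{eq:saturated} we have $u-v\in\ZZ F$. Hence $u+\NN F$ meets $v+\NN F\subseteq\Sigma$, a contradiction.

So there is a linear form $h$ with $h(F)=0$ and $h(u)=1$. Every $\partial_j$ occurring in $E_h$ kills $t^uS_F$, and therefore $\Eul_h$ is the identity on $D_A\otimes_{R_A}t^uS_F$.
\end{proof}

\begin{lemma}\label{lem:nonzero}
If $\Sigma$ is a nonempty $A$-set, then $H^0K_A(\Sigma)\neq0$.
\end{lemma}
\begin{proof}
The space $V$ of all functions $\CC^n\to\CC$ is a $D_A$-module via
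\[
	(\partial_jf)(w)=f(w+\vec{e}_j),\qquad(x_jf)(w)=w_jf(w-\vec{e}_j).
\]
Let $f_u\neq0$ be the indicator function of $\{w\mid Aw=-u\}$. Then $\partial_jf_u=f_{u+\vec{a}_j}$. Also $(E_h+h(u))f_u=0$, because $x_j\partial_j$ acts as multiplication by $w_j$. So $P\otimes t^u\mapsto Pf_u$ defines a nonzero map $H^0K_A(\Sigma)\to V$.
\end{proof}

\subsection{The GKZ system and its dual}\label{subsec:two-sets}
Fact~\ref{fact}\eqref{fact.resolution} says that
\begin{equation}\label{eq:gkz-set}
	M_A(\beta)\cong K_A(\NN A-\beta).
\end{equation}
Since $S_A$ is Noetherian, $\inter{A}+\beta$ is also an $A$-set. Put
\[
	\Phi_A^+(\beta)\coloneqq\Phi(\NN A-\beta),\qquad\Phi_A^-(\beta)\coloneqq\Phi\bigl(\inter{A}+\beta\bigr).
\]

\begin{lemma}\label{lem:faces}
A face $F$ belongs to $\Phi_A^+(\beta)$ (resp.\ $\Phi_A^-(\beta)$) if and only if $\beta\in\CC F+\ZZ^d$ and $h_G(\beta)\in\NN$ (resp.\ $h_G(\beta)\in\ZZ_{<0}$) for all facets $G\succeq F$.
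\end{lemma}
\begin{proof}
We have $F\in\Phi^+_A(\beta)$ exactly when some $m\in\ZZ^d\cap(\beta+\CC F)$ satisfies $h_G(m)\geq0$ for all $G$. This intersection is nonempty exactly when $\beta\in\CC F+\ZZ^d$. For $G\succeq F$, the form $h_G$ takes the constant value $h_G(\beta)$ on it. The other forms $h_G$ can all be made positive by adding a multiple of $\eps_F$ to $m$. For $\Phi_A^-(\beta)$, use $-\beta$ and strict inequalities.
\end{proof}

\begin{lemma}\label{lem:dual}
For every $\beta\in\CC^d$ we have $\Ddual M_A(\beta)\cong K_A\bigl(\inter{A}+\beta\bigr)^-$.
\end{lemma}
\begin{proof}
Let $L$ be a finite graded free resolution of $t^{-\beta}S_A$ over $R_A$. Then $K_A(L)$ is a finite free resolution of $M_A(\beta)$ over $D_A$. On the copy of $D_A$ given by a basis element of $L$ of degree $u$, the map $\Eul_h$ is right multiplication by $E_h+h(u)$.

To compute $(\Ddual M_A(\beta))^-$, we transpose the matrices of $K_A(L)$, apply the anti-automorphism $\sigma\colon x_j\mapsto-x_j$, $\partial_j\mapsto\partial_j$ to their entries, and shift by $n$. Now $\sigma$ fixes $R_A$, and
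\[
	\sigma\bigl(E_h+h(u)\bigr)=-\bigl(E_h+h(\eps_A-u)\bigr).
\]
Here $\eps_A-u$ is the degree of the corresponding dual basis element of $L^*\coloneqq\Hom_{R_A}(L,t^{\eps_A}R_A)$. The self-duality of the Koszul complex therefore gives $(\Ddual M_A(\beta))^-\cong K_A(L^*)[n-d]$. Finally, $L^*[n-d]\cong t^\beta\CC[\inter{A}]$ by Fact~\ref{fact}\eqref{fact.canonical}.
\end{proof}

\section{Projections and restrictions}\label{sec:pr}
We compute the two functors for arbitrary $A$-sets in \S\ref{subsec:slice}, and deduce the theorem for GKZ systems in \S\ref{subsec:gkz}. The counterexample and the simplicial case are treated in \S\ref{subsec:lambda}.

\subsection{Restricting and projecting Euler--Koszul complexes}\label{subsec:slice}
Fix a face $F$ and an $A$-set $\Sigma$. Since $\CC[\Sigma]$ is Noetherian, finitely many points of $\Sigma\cap\CC F$ generate $(\Sigma\cap\CC F)+\NN A$ over $\NN A$. The same points generate $\Sigma\cap\CC F$ over $\NN A\cap\CC F=\NN F$. By \eqref{eq:saturated}, the slice $\Sigma\cap\CC F$ is thus an $F$-set, possibly empty.

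\begin{lemma}\label{lem:slice}
We have $i_F^+K_A(\Sigma)\cong K_F(\Sigma\cap\CC F)\otimes\Bigwedge\CC^{d_{A/F}}[-n_{A/F}]$.
\end{lemma}
\begin{proof}
The module $D_A\otimes_{R_A}\CC[\Sigma]=\CC[x]\otimes_\CC\CC[\Sigma]$ is free over $\CC[x']$. So, apart from the shift, we restrict it by setting $x'=0$. The result is
\[
	D_F\otimes_{R_F}\CC[\Sigma]=\bigoplus_{c\in\CC^d/\CC F}D_F\otimes_{R_F}\CC[\Sigma\cap c].
\]
On this module $\Eul_h$ is given by the same rule as before, with the terms of $E_h$ involving $x'$ deleted. Choose a basis of $(\CC^d)^*$ whose first $d_{A/F}$ members vanish on $F$. For such a member $h$, the map $\Eul_h$ acts on the summand of $c$ as the scalar $h(c)$. If $c\neq\CC F$, one of these scalars is nonzero, and the summand contributes an acyclic complex. If $c=\CC F$, they are all zero, which gives the factor $\Bigwedge\CC^{d_{A/F}}$. The other members restrict to a basis of $(\CC F)^*$ and give $K_F(\Sigma\cap\CC F)$.
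\end{proof}

\begin{lemma}\label{lem:contract}
We have $\pi_{F+}\Ddual K_A(\Sigma)\cong\Ddual\,i_F^+K_A(\Sigma)$.
\end{lemma}
\begin{proof}
Replace $K_A(\Sigma)$ by $C\coloneqq K_A(L)$, where $L$ is a finite graded free resolution of $\CC[\Sigma]$. Consider the $(D_A,D_F)$-bimodules $D_F[x']\subseteq D_F[[x']]$, on which $\partial'$ acts by differentiation. The first is $D_A/D_A\partial'$. The second is $\Hom_{D_F}(D_A/x'D_A,D_F)$, by Taylor's formula: a series $f$ corresponds to $P\mapsto(Pf)|_{x'=0}$. Since $C$ is a bounded complex of free modules of finite rank, we get, after transposition,
\begin{align*}
	\pi_{F+}\Ddual C&\cong\Hom_{D_A}\bigl(C,D_F[x']\bigr)[n],\\
	\Ddual\,i_F^+C&\cong\Hom_{D_A}\bigl(C,D_F[[x']]\bigr)[n].
\end{align*}
So it suffices to show that $\Hom_{D_A}(C,Q)$ is acyclic for $Q\coloneqq D_F[[x']]/D_F[x']$.

By filtering $L$, we reduce to $L=t^uR_A$. Then $\Hom_{D_A}(C,Q)$ is the Koszul complex of the operators $E_h+h(u)$ on $Q$. Take $h$ to be zero on $F$ and positive on the other columns. The operator $E_h+h(u)$ multiplies the coefficient of $(x')^w$ by $h(u)+\sum_jw_jh(\vec{a}_j)$. This number is zero for only finitely many $w$, so the operator is bijective on $Q$.
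\end{proof}

\subsection{Restricting and projecting GKZ systems}\label{subsec:gkz}

\begin{theorem}\label{th:main}
Let $S_A$ be normal, $F\preceq A$, and $\beta\in\CC^d$. Put
\[
	\Sigma^+\coloneqq(\NN A-\beta)\cap\CC F,\qquad\Sigma^-\coloneqq\bigl(\inter{A}+\beta\bigr)\cap\CC F.
\]
\begin{enumerate}
	\item\label{main.formula} There are isomorphisms
	\begin{align*}
		i_F^+M_A(\beta)&\cong K_F(\Sigma^+)\otimes\Bigwedge\CC^{d_{A/F}}[-n_{A/F}],\\
		\pi_{F+}M_A(\beta)&\cong\bigl(\Ddual K_F(\Sigma^-)\bigr)^-\otimes\Bigwedge\CC^{d_{A/F}}[n_{A/F}-d_{A/F}].
	\end{align*}
	\item\label{main.vanish} The complex $i_F^+M_A(\beta)$ (resp.\ $\pi_{F+}M_A(\beta)$) is nonzero if and only if $\beta\in\CC F+\ZZ^d$ and $h_G(\beta)\in\NN$ (resp.\ $h_G(\beta)\in\ZZ_{<0}$) for all facets $G\succeq F$.
	\item\label{main.lambda} Let $\lambda\in\CC F\cap(\beta+\ZZ^d)$. Then \eqref{eq:res} (resp.\ \eqref{eq:proj}) holds if and only if
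	\begin{equation}\label{eq:criterion}
		\Phi_F^\pm(\lambda)=\{F'\in\Phi_A^\pm(\beta)\mid F'\preceq F\}
	\end{equation}
	holds with the sign $+$ (resp.\ $-$).
\end{enumerate}
\end{theorem}
\begin{proof}
\eqref{main.formula} The first isomorphism follows from \eqref{eq:gkz-set} and Lemma~\ref{lem:slice}. For the second, Lemmas~\ref{lem:dual} and~\ref{lem:contract} give
\[
	\pi_{F+}M_A(\beta)^-\cong\pi_{F+}\Ddual K_A\bigl(\inter{A}+\beta\bigr)\cong\Ddual\,i_F^+K_A\bigl(\inter{A}+\beta\bigr),
\]
and Lemma~\ref{lem:slice} applies again.

\eqref{main.vanish} By \eqref{main.formula} and Lemma~\ref{lem:nonzero}, the complex is nonzero exactly when $\Sigma^\pm\neq\emptyset$, that is, when $F\in\Phi_A^\pm(\beta)$. Lemma~\ref{lem:faces} turns this into the stated condition.

\eqref{main.lambda} Put $\Lambda^+\coloneqq\NN F-\lambda$ and $\Lambda^-\coloneqq\inter{F}+\lambda$. By \eqref{eq:saturated}, the $F$-sets $\Sigma^\pm$ and $\Lambda^\pm$ lie in the same coset of $\ZZ F$. Condition \eqref{eq:criterion} says that they have the same face support. Applying \eqref{eq:gkz-set} and Lemma~\ref{lem:dual} to $F$, we find that $M_F(\lambda)$ is isomorphic to both $K_F(\Lambda^+)$ and $(\Ddual K_F(\Lambda^-))^-$. So by \eqref{main.formula}, the formula in question is equivalent to
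\[
	K_F(\Sigma^\pm)\otimes\Bigwedge\CC^{d_{A/F}}\cong K_F(\Lambda^\pm)\otimes\Bigwedge\CC^{d_{A/F}}.
\]
If the face supports agree, this holds by Lemma~\ref{lem:compare}. Conversely, suppose it holds, and restrict both sides to $\CC^{F'}$ for a face $F'\preceq F$. By Lemmas~\ref{lem:slice} and~\ref{lem:nonzero}, the left side restricts to a nonzero complex exactly when $F'\in\Phi(\Sigma^\pm)$, and the right side exactly when $F'\in\Phi(\Lambda^\pm)$.
\end{proof}

Every proper face lies in a facet, so part \eqref{main.vanish} has the following consequence.

\begin{corollary}
If $F\neq A$, then $i_F^+M_A(\beta)$ and $\pi_{F+}M_A(\beta)$ are not both nonzero.
\end{corollary}

\subsection{Existence of the parameter \texorpdfstring{$\lambda$}{lambda}}\label{subsec:lambda}
Condition \eqref{eq:criterion} can be checked with Lemma~\ref{lem:faces}. For instance, suppose that the complex in question is nonzero and that $\beta\notin\CC F'+\ZZ^d$ for all proper faces $F'$ of $F$. Then both sides of \eqref{eq:criterion} equal $\{F\}$, so every $\lambda\in\CC F\cap(\beta+\ZZ^d)$ works. In the next example, none does.

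\begin{example}\label{ex:square}
Let
\[
	A=\begin{bmatrix}1&0&1&0\\0&1&0&1\\0&0&1&1\end{bmatrix},\qquad F=[\vec{a}_1,\vec{a}_2].
\]
Then $I_A=(\partial_1\partial_4-\partial_2\partial_3)$, and $A$ is normal and homogeneous. The forms $h_G$ are $u_1$, $u_2$, $h_F=u_3$, and $u_1+u_2-u_3$. The system $M_F(\lambda)$ is defined by $x_1\partial_1-\lambda_1$ and $x_2\partial_2-\lambda_2$.

For the restriction, take $\beta=(0,0,1)$. Then $\Sigma^+=\NN F\setminus\{0\}$. This set meets both axes and misses the origin, which no translate of $\NN F$ does. So $i_F^+M_A(\beta)\neq0$, but \eqref{eq:res} fails.

This can be confirmed without any of our results. The functions $x_3/x_1$ and $x_4/x_2$ are linearly independent solutions of $M_A(\beta)$, and both are holomorphic at $(1,1,0,0)$. The fiber of $M_A(\beta)$ at that point therefore has dimension at least two. But \eqref{eq:res} would give $M_A(\beta)/x'M_A(\beta)\cong M_F(\lambda)$, whose fiber at $(1,1)$ has dimension one.

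For the projection, take $\beta=(-1,-1,-2)$, where the four forms take the values $-1,-1,-2,0$. We use only the vanishing criterion, which is common to Theorem~\ref{th:main} and \cite[Th.~5.8(1)]{Ste19b}. It says that the projections of $M_A(\beta)$ to $\CC^F$ and to both of its axes are nonzero, while the projection to the origin is zero. If \eqref{eq:proj} held, then $M_F(\lambda)$ would have the same properties. But nonzero projections to both axes force $\lambda_1,\lambda_2\in\ZZ_{<0}$, and then the projection of $M_F(\lambda)$ to the origin is nonzero.
\end{example}

The example locates a gap in the proof of \cite[Th.~5.8]{Ste19b}: there, the condition corresponding to \eqref{eq:criterion} is tested only on the facets of $F$. The same obstruction occurs in every nonsimplicial cone.

\begin{proposition}\label{prop:simplicial}
The following are equivalent:
\begin{enumerate}
	\item the cone $\RR_{\geq0}A$ is simplicial;
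	\item for all $F$ and $\beta$ with $i_F^+M_A(\beta)\neq0$, some $\lambda\in\CC F\cap(\beta+\ZZ^d)$ satisfies \eqref{eq:res};
	\item for all $F$ and $\beta$ with $\pi_{F+}M_A(\beta)\neq0$, some $\lambda\in\CC F\cap(\beta+\ZZ^d)$ satisfies \eqref{eq:proj}.
\end{enumerate}
\end{proposition}
\begin{proof}
Suppose that the cone is simplicial and $F\in\Phi_A^\pm(\beta)$. The forms $h_G$ with $G\not\succeq F$ restrict to coordinates on $\RR F$, and they are positive multiples of the forms attached to the facets of $F$. Every open orthant meets every translate of a lattice. So the coset $\CC F\cap(\beta+\ZZ^d)$ of $\ZZ F$ contains a $\lambda$ such that, for all $G\not\succeq F$,
\[
	\re h_G(\lambda)<0\iff\re h_G(\beta)<0.
\]
For $F'\preceq F$, \eqref{eq:saturated} shows that $\lambda\in\CC F'+\ZZ F$ if and only if $\beta\in\CC F'+\ZZ^d$. When this holds, the values occurring in Lemma~\ref{lem:faces} for $F'$ are integers, so only their signs matter. This gives \eqref{eq:criterion}.

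Now suppose that the cone is not simplicial, and let the polytope $P$ be a cross-section of it. Some facet $G$ misses two vertices of $P$, since otherwise no vertex would lie in the affine span of the others. One of these two vertices is not the unique maximum point of $h_G$ on $P$, so it has a neighbor at which $h_G$ is at least as large. Hence $A$ has a face $F$ of rank two, neither of whose rays lies in $G$.

Take $\beta=k\eps_G-\eps_A$ with $k\gg0$. Then $h_G(\beta)<0$, and the forms of all other facets are positive at $\beta$. So $\Phi_A^+(\beta)=\Phi_A^-(-\beta)$ is the set of faces not contained in $G$. It contains $F$ and both of its rays, but not the minimal face. By Lemma~\ref{lem:faces}, no set $\Phi_F^\pm(\lambda)$ with $\lambda\in\ZZ F$ has this property. Thus (2) fails for $\beta$, and (3) fails for $-\beta$.
\end{proof}

\section{Duality of normal GKZ systems}\label{sec:duality}
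The duality theorem needs only Lemmas~\ref{lem:compare}, \ref{lem:faces}, and~\ref{lem:dual}. We call $A$ \emph{homogeneous} if some linear form takes the value $1$ on every column.

\begin{theorem}\label{th:dual}
Let $S_A$ be normal. For every $\beta\in\CC^d$, some $\beta'\in-\beta+\ZZ^d$ satisfies
\[
	\Ddual M_A(\beta)\cong M_A(\beta')^-.
\]
The choice $\beta'=-\beta$ works whenever $\beta\notin\CC G$ for all facets $G$. If $A$ is homogeneous, then also $\Ddual M_A(\beta)\cong M_A(\beta')$.
\end{theorem}
\begin{proof}
We first find a $\beta'\in-\beta+\ZZ^d$ such that, for all facets $G$,
\begin{equation}\label{eq:signs}
	h_G(\beta')\in\NN\iff h_G(\beta)\in\ZZ_{<0}.
\end{equation}
If no $h_G(\beta)$ is zero, take $\beta'=-\beta$. In general, consider the open cone of those $v\in\RR^d$ with $h_G(v)>0$ when $\re h_G(\beta)<0$, and $h_G(v)<0$ otherwise. It is nonempty, since it contains $-\re\beta-s\eps_A$ for small $s>0$. It therefore contains arbitrarily large balls, and hence contains $\re\beta'$ for some $\beta'\in-\beta+\ZZ^d$. This $\beta'$ satisfies \eqref{eq:signs}.

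By Lemma~\ref{lem:faces} and \eqref{eq:signs}, the $A$-sets $\inter{A}+\beta$ and $\NN A-\beta'$ have the same face support. Both lie in $\beta+\ZZ^d$, so Lemmas~\ref{lem:dual} and~\ref{lem:compare} give
\[
	\bigl(\Ddual M_A(\beta)\bigr)^-\cong K_A\bigl(\inter{A}+\beta\bigr)\cong K_A(\NN A-\beta')\cong M_A(\beta').
\]
If $A$ is homogeneous, then $x\mapsto-x$ preserves $I_A$ as well as the Euler operators, so $M_A(\beta')^-\cong M_A(\beta')$.
\end{proof}

\end{document}
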